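\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Isolated magnon bands and their exact degeneracy in weakly coupled spin-1 ladders and tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the low-lying magnetic excitations of $N$-leg spin-1 Heisenberg ladders and tubes with weak rung coupling. Starting from the purity estimates behind the recent proof of the Haldane gap, we prove that a single chain has an isolated triplet band near momentum $\pi$, with positive curvature and nonzero spectral weight. We then determine how the rung coupling splits this band, with errors that are uniform in the length. The lowest magnetic level is exactly six-fold degenerate in odd-leg tubes with antiferromagnetic rungs, and exactly three-fold degenerate in all the other systems. This proves, for the lattice model, a prediction made by Sato with an approximate sigma-model method. His coefficient for the splitting is shown to be an upper bound on the exact one. The results extend to any integer spin whose chain satisfies the same finite-size purity condition.
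\end{abstract}

\section{Introduction}

A spin ladder is a finite set of coupled chains, and a spin tube is a ladder closed along the rung direction. A tube with an odd number of legs and antiferromagnetic (AF) rungs is frustrated. Extending a method of S\'en\'echal \cite{Sene}, Sato \cite{Sato04,Sato05} predicted that for integer spin and weak rung coupling the lowest magnon band is six-fold degenerate in frustrated tubes, and three-fold degenerate otherwise. He replaces each chain by a nonlinear sigma model, averages the constraints over the legs, and makes a saddle-point approximation (SPA). None of these steps comes with an error bound.

Rigorous results on the underlying chain are very recent. OpenAI \cite{OAI} proved the spin-1 Haldane gap \cite{Hal} on even rings by a computer-assisted bootstrap of two purities. Lu \cite{Lu} verified the finite inputs, improved the bound, and certified gaps in other chains and ladders. Grover \cite{Grover} extended the method to higher dimensions and nearly degenerate ground states, and Tasaki \cite{Tasaki} proved uniqueness of the translation-invariant ground state. These works do not identify the states above the gap. Isolated bands are known for weak perturbations of on-site Hamiltonians \cite{Yar}, and a band that is \emph{assumed} to be isolated can be created by local operators \cite{Haeg}. To our knowledge, an isolated magnon band has not been established even for one Haldane chain.

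In this paper we prove that this band exists, and we use it to prove the predicted degeneracies. The main obstacle is that the rung term has a norm proportional to the length $L$, so ordinary perturbation theory covers only couplings of order $1/L$. We show that the low magnetic levels at fixed momentum converge exponentially fast in $L$. Perturbation theory on a short ring then controls all longer rings. The only computer-assisted input is the single-chain estimate of Ref.~\cite{OAI}, stated as condition (P) below.

\section{Model and method}

We consider integer spins $s$ on $N$ rings of even length $L$, with
\begin{equation}
H=\sum_{n=1}^N\sum_{j=1}^L \mathbf S_{n,j}\cdot\mathbf S_{n,j+1}+g\sum_{j=1}^L v_j-hS^z,
\qquad v_j=\sum_{n=1}^{M}\mathbf S_{n,j}\cdot\mathbf S_{n+1,j}.
\end{equation}
The leg coupling is the unit of energy, and $S^z$ is the total magnetization. Ladders have $M=N-1$. Tubes have $M=N\ge3$ and $\mathbf S_{N+1,j}=\mathbf S_{1,j}$. The adjacency matrix of the legs has eigenvalues $2\cos k_l$, $l=1,\dots,N$, with $k_l=\pi l/(N+1)$ for ladders and $k_l=2\pi l/N$ for tubes. We set $h=0$ until Section 4.

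Energies of excited states are measured from the ground state. A level is \emph{magnetic} if its total spin is at least one, and $\Delta_L(g)$ is the lowest magnetic energy. We write $T$ for the translation along the legs and $R=e^{i\pi S^z}$. An operator has \emph{charge} $m$ if it raises $S^z$ by $m$. Constants $c,C>0$ depend only on $N$ and $s$, and may change from line to line.

To make the momentum continuous, we replace each leg term by $\mathbf S_{n,j}\cdot\mathcal R_p\mathbf S_{n,j+1}$, where $\mathcal R_p$ is the rotation by $p$ about the $z$ axis. The physical model has $p=0$. All estimates in this section are uniform in $p$ and in small $g$, and they include the case $N=1$.

\paragraph{Input from the single chain.}
With $Z_L(\beta)=\Tr e^{-\beta H}$, the spatial and thermal purities are
\[
P_s(L,\beta)=\frac{Z_{2L}(\beta)}{Z_L(\beta)^2},\qquad
P_t(L,\beta)=\frac{Z_L(2\beta)}{Z_L(\beta)^2}.
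\]
Consider the following condition at $p=0$:
\begin{equation}
P_s(\ell_0,\beta_0)\ge0.99\ \text{ and }\ P_t(2\ell_0,\beta_0)\ge0.99
\quad\text{for some even }\ell_0\ge4,\ \beta_0>0. \tag{P}
\end{equation}
We use two results of Ref.~\cite[Sections 4 and 5]{OAI}. First, the spin-1 chain satisfies (P) with $(\ell_0,\beta_0)=(2304,784)$. Second, if $Z_L(\beta)=\sum_i|\lambda_i(\beta)|^L$ for all $\beta>0$ and even $L\ge4$, then (P) implies
\begin{equation}\label{boot}
P_s(\ell_\nu,\beta_\nu),\ P_t(2\ell_\nu,\beta_\nu)\ge1-d_\nu
\qquad(\nu=0,1,\dots),
\end{equation}
where $\ell_\nu=2^\nu\ell_0$, $\beta_\nu=2^\nu\beta_0$ and $d_\nu=\frac15\,20^{-2^\nu}$. The spatial representation enters the proof of (\ref{boot}) only through the inequality $1-P_s(2L,\beta)\le[1-P_s(L,\beta)]^2/[2P_s(L,\beta)^2]$. It is therefore enough that $Z_L$ be a Trotter limit of such sums, as in Ref.~\cite{Lu}.

We assume from now on that the single chain satisfies (P). For $s=1$ this is no restriction.

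\paragraph{Transfer matrix.}
We use a discrete version of the construction in Ref.~\cite{OAI}. For integer spin there is a basis in which the matrices $iS^\alpha$, and hence $v$ and $R$, are real. On one rung put $F_0=1$, $F_a=\sqrt\varepsilon\,iS_n^\alpha$ for $a=(n,\alpha)$, and
\[
G_{ab}=\tfrac12(F_aF_b+F_bF_a)-\delta_{a0}\delta_{b0}\,\varepsilon g v .
\]
Contract the labels of $L$ such tensors around the ring. On each bond insert $\mathcal R_p$, acting on $\alpha$ and fixing the label $0$. The result is $1-\varepsilon H+O(\varepsilon^2)$. Its power $Q$ of integer order $\beta/2\varepsilon$ tends to $e^{-\beta H/2}$ as $\varepsilon\to0$.

The operator $Q$ is a matrix product with site matrices $\Gamma^\mu\mathcal G_p$. Here $\mu$ labels the two physical indices, $\mathcal G_p$ is a tensor power of the bond rotation, and $\Gamma^\mu$ is real and symmetric because $G_{ab}=G_{ba}$. Thus
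\[
\Tr Q^{\mathsf T}Q=\Tr\,[X(\mathcal G_p\otimes\mathcal G_p)]^L,\qquad
X=\sum_\mu\Gamma^\mu\otimes\Gamma^\mu .
\]
The matrix $X$ is real and symmetric. It commutes with the orthogonal matrix $\mathcal G_p\otimes\mathcal G_p$, since rotating all labels amounts to a spin rotation inside the trace over one rung. Inserting $R$ in that trace gives a matrix $X_R$ with the same properties, which represents $\Tr Re^{-\beta H}$. Below, estimates are made at small $\varepsilon$, and then $\varepsilon\to0$ at fixed $L$ and $\beta$.

Let $\theta(\beta)=\Tr e^{-\beta(H-E_0)}-1$, where $E_0$ is the ground-state energy.

\begin{lemma}\label{gap}
There are $g_0,\gamma>0$ such that, for $|g|\le g_0$ and large $L$, the ground state $\Omega$ is unique and the gap is at least $\gamma$. It has $S^z=0$, and it is invariant under $T$ and, in tubes, under the cyclic permutation of the legs. Moreover $\theta(\beta_*)\le1/4$ for some $\beta_*=O(\ln L)$.
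\end{lemma}

\begin{proof}
At $g=0$ the purities are the $N$th powers of those of one chain. By (\ref{boot}) they exceed $0.99$ at some scale, which we rename $(\ell_0,\beta_0)$. By continuity, (P) and hence (\ref{boot}) hold for $|g|\le g_0$.

Order the eigenvalues $\lambda_i$ of $X$ at $\beta_\nu$ by decreasing modulus. The largest weight of a probability distribution is at least its purity. Hence, for $r\ge\ell_\nu$,
\begin{equation}\label{eta}
\eta(r):=\sum_{i\ge1}|\lambda_i/\lambda_0|^r\le(2d_\nu)^{r/\ell_\nu}\le20^{-r/\ell_0}.
\end{equation}
The leading eigenvector is real and nondegenerate, so $\mathcal G_p\otimes\mathcal G_p$ fixes it, by continuity in $p$. It follows that $Z_L(\beta_\nu)=\lambda_0^L[1+O(\eta(L))]$ for every $p$. For $L\ge2\ell_\nu$ we obtain
\[
-\ln P_t(L,\beta_\nu)=L\ln\left|\frac{\lambda_0(\beta_\nu)^2}{\lambda_0(\beta_{\nu+1})}\right|+O(d_\nu)\le\frac{Cd_\nu L}{\ell_\nu}.
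\]
The inequality follows by evaluating the equality at $L=2\ell_\nu$, $p=0$.

Now $\theta\le1/P_t-1$. The largest $\nu$ with $2\ell_\nu\le L$ gives $\theta(\beta_\nu)\le Cd_\nu$, and so uniqueness and a gap $\gamma=1/\beta_0$. A choice with $2^\nu$ of order $\ln L$ gives $\beta_*$. The quantum numbers hold at $g=p=0$ by the Marshall--Lieb--Mattis theorem \cite{LM}, and they persist by continuity.
\end{proof}

At $p=0$ the state $\Omega$ is a singlet, and the trial vector $S^+_{1,1}\Omega$ shows that $\Delta_L(g)\le C$.

From now on $L$ is large and $r$ is an integer with $L^{1/4}\le r\le L/200$. The sign $\approx$ means equality up to $O(e^{-cr})$, for vectors and operators of bounded norm. Such errors absorb all powers of $L$. We consider rings of even lengths between $L/2$ and $2L$, with a common $\beta_*$. We call $\beta=\beta_\nu$ \emph{admissible} if $\beta\ge\beta_*$ and $2\ell_\nu\le r$.

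\begin{lemma}\label{glue}
Let $O$ act on one or two arcs. Place the arcs on one ring, or on two independent rings, so that each arc is followed by at least $r$ sites belonging to no arc. Then, up to $\approx$, the expectation of $O$ does not depend on the placement or on the lengths of the rings. This holds for the ground state and, at admissible $\beta$, for the normalized functionals with weights $e^{-\beta H}$ and $Re^{-\beta H}$. The ratio $\Tr Re^{-\beta H}/\Tr e^{-\beta H}$ is independent of $p$ up to $\approx$. The constants do not depend on $\beta$.
\end{lemma}

\begin{proof}
In this proof let $\Gamma^\mu$ denote the product of the site matrices along an arc, tensored over the arcs. Inserting $O$ gives the map $X_O(Y)=\sum O_{\mu'\mu}\Gamma^\mu Y(\Gamma^{\mu'})^{\mathsf T}$ on matrices with the Hilbert--Schmidt product. By polar decomposition write $Y=Y_1Y_2^\dagger$ with $Y_1Y_1^\dagger=|Y^\dagger|$ and $Y_2Y_2^\dagger=|Y|$, and similarly for $Y'$. Then
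\[
\langle Y',X_OY\rangle=\sum O_{\mu'\mu}\,\langle Y_2'^\dagger\Gamma^{\mu'}Y_2,\ Y_1'^\dagger\Gamma^\mu Y_1\rangle .
\]
The Schwarz inequality bounds the squared modulus by
\[
\|O\|^2\,\langle|Y'^\dagger|,X_1|Y^\dagger|\rangle\,\langle|Y'|,X_1|Y|\rangle .
\]
Hence $\|X_O\|\le\|O\|\,|\lambda_0|^w$, where $w$ is the number of sites in the arcs. This is a bound of chessboard type \cite{FILS}.

By (\ref{eta}), the normalized transfer matrix across each intervening stretch differs from the projection on the leading eigenvector by at most $\eta(r)$ in trace norm. After these replacements, every placement gives the same matrix element of $X_O/\lambda_0^w$. This proves the thermal statement. The ground-state statement follows at the largest admissible $\beta$, because $\theta(\beta)\le L^Ce^{-\gamma\beta}$.

For the lengths $\ell=2\ell_\nu$ and $4\ell_\nu$, Lemma \ref{gap} and its proof give $\Tr X_R^\ell=[1+O(d_\nu)]\Tr X^\ell$. So $X_R$ has spatial purity $1-O(d_\nu)$ at length $2\ell_\nu$, and its analogue of $\eta(r)$ is at most $e^{-r/2\ell_0}$. On the ring of length $2L$ we have $\Tr Re^{-\beta H}\ge\frac12\Tr e^{-\beta H}$. Its leading eigenvalue therefore satisfies $|\lambda_0/\lambda_0^R|^w\le C$, and the same argument applies. Finally, neither leading eigenvalue depends on $p$.
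\end{proof}

Placing the two arcs on separate rings shows that expectations of products factorize.

\paragraph{Localization of one magnon.}
We next show that a low magnetic state is a sum of local excitations. We do so by writing the exchange of two copies of the system as a product of local unitaries that nearly preserve the ground state. Dressed swaps on a doubled system are familiar from quantum cellular automata \cite{ANW}.

\begin{lemma}\label{loc}
Let $\mathcal V$ be spanned by the eigenvectors with $R=-1$ and energy at most $\Delta_L(g)+\gamma/2$. There are $t\le L/2r$ linear maps $\psi\mapsto A_i[\psi]$ on $\mathcal V$, each with values in the operators on a fixed arc of at most $10r$ sites, such that
\[
\|A_i[\psi]\|\le2\|\psi\|,\qquad \psi\approx\sum_{i=1}^tA_i[\psi]\,\Omega .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the dressed swaps.} Divide the ring into an even number $t$ of cells of lengths between $2r$ and $3r$. Take two copies of the system. Let $\Pi_i$ exchange the copies on cell $i$, and let $\Pi=\prod_i\Pi_i$.

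Crossing the bonds of the two copies between cells $i$ and $i+1$ produces one ring of length $2L$. Call its ground state $\Xi_i$. On this ring $\Pi$ is a translation, so $\Pi\Xi_i=\Xi_i$. We can therefore choose the phases so that $\Pi_i\Xi_{i-1}=\Xi_i$ for all $i$ modulo $t$.

Trace out the first $r$ sites of cell $i+1$ in both copies. By Lemma \ref{glue}, the reduced states of $\Xi_i$ and $\Omega\otimes\Omega$ agree up to $O(e^{-cr})$ in trace norm. Uhlmann's theorem \cite{Uhl} gives a unitary $u_i$ on the traced sites with $u_i\Xi_i\approx\Omega\otimes\Omega$. Define
\[
U_i=u_i\Pi_iu_{i-1}^\dagger\quad(i\text{ even}),\qquad
U_i=(\Pi u_i\Pi)\Pi_iu_{i-1}^\dagger\quad(i\text{ odd}),
\]
and $D_i=U_i-1$. Then $D_i(\Omega\otimes\Omega)\approx0$. If $i$ and $j$ are distinct and not cyclic neighbors, the supports of $D_i$ and $D_j$ are separated by at least $r$ sites. We call such a pair \emph{distant}. The $u_i$ cancel in the product, so that exactly
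\begin{equation}\label{swap}
\Pi=\prod_{i\ \rm odd}U_i\prod_{i\ \rm even}U_i .
\end{equation}

\emph{Step 2: two distant excitations are absent.} Let $\psi\in\mathcal V$ be normalized, and put $\Psi=\psi\otimes\Omega$. We claim that
\begin{equation}\label{two}
D_iD_j\Psi\approx0\qquad\text{for distant } i,j.
\end{equation}
Let $N_i\ge0$ be the operator on the first copy obtained by averaging $D_i^\dagger D_i$ in the state $\Omega$ of the second copy. Then $\|N_i\|\le4$ and $\langle\Omega|N_i|\Omega\rangle\approx0$. Lemma \ref{glue}, applied to the second copy, gives $\|D_iD_j\Psi\|^2\approx\langle\psi|N_iN_j|\psi\rangle$.

For admissible $\beta$ put
\[
\Phi(O)=\Tr e^{-\beta(H-E_0)}O,\qquad \Phi_R(O)=\Tr Re^{-\beta(H-E_0)}O .
\]
The functional $\Phi_-=(\Phi-\Phi_R)/2$ is the contribution of the states with $R=-1$. Write $\theta_-=\Phi_-(1)$. We have three facts:
\begin{itemize}
\item $\Phi(N_iN_j)\approx\Phi(N_i)\Phi(N_j)/\Phi(1)$, and likewise for $\Phi_R$, by Lemma \ref{glue};
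\item $|\Phi(N_i)|$ and $|\Phi_R(N_i)|$ are at most $4\theta+O(e^{-cr})$;
\item $|\Phi(O)-\Phi_R(O)|\le2\theta_-\|O\|$.
\end{itemize}
Subtracting the two factorizations gives $\Phi_-(N_iN_j)\le C\theta\theta_-+O(e^{-cr})$.

At $p=0$ every state with $R=-1$ is magnetic, so $\theta_-\le e^{-(\beta-\beta_*)\Delta_L}\le L^Ce^{-\beta\Delta_L}$. By the statement on the ratio of traces in Lemma \ref{glue}, this bound holds for all $p$, up to $O(e^{-cr})$. Also $\theta\le L^Ce^{-\beta\gamma}$. Since $N_iN_j\ge0$,
\[
\langle\psi|N_iN_j|\psi\rangle\le e^{\beta(\Delta_L+\gamma/2)}\Phi_-(N_iN_j)\le L^Ce^{-\beta\gamma/2}+Ce^{C\beta-cr}.
\]
Choose an admissible $\beta\in(br/2,br]$ with a sufficiently small fixed $b>0$. This proves (\ref{two}).

\emph{Step 3: expansion of the swap.} For commuting unitaries $U_i=1+D_i$ we have
\[
\prod_iU_i=1+\sum_iD_i+\sum_{j<i}\Big(\prod_{m<j}U_m\Big)D_jD_i .
\]
Apply this to each layer of (\ref{swap}) acting on $\Psi$, and use (\ref{two}). For even $i$, all odd factors except $U_{i\pm1}$ fix $D_i\Psi$ up to $\approx$. Therefore
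\[
\Omega\otimes\psi=\Pi\Psi\approx\Psi+\sum_iB_i\Psi,
\]
where $B_i=D_i$ for odd $i$ and $B_i=U_{i-1}U_{i+1}D_i$ for even $i$. Take the inner product with $\Omega$ in the first copy, and use $\langle\Omega|\psi\rangle=0$. The lemma follows, with $A_i[\psi]$ the partial matrix element $\langle\Omega|B_i|\psi\rangle$ in the first copy.
\end{proof}

\paragraph{Convergence of the levels.}
Let $E_1(p,g;L)\le E_2(p,g;L)\le\cdots$ be the energies in the sector $S^z=1$, $T=-1$. For $p\in2\pi\mathbb Z/L$, rotating site $j$ about $z$ through the angle $pj$ removes the twist. It shifts the momentum by $\pm pS^z$. Reflection along the legs shows that $E_i$ is even in $p$. Hence, for these $p$, the $E_i$ list the \emph{physical} magnetic multiplets of momentum $\pi+p$, each counted once. Put
\[
\Lambda_L(g)=\min_{p\in\mathbb R}E_1(p,g;L)\le\Delta_L(g),\qquad
\bar E_i=\min\{E_i,\ \Lambda_L+\gamma/2\}.
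\]
For one chain, when $E_1$ is simple with normalized eigenvector $\psi_1$, define the spectral weight
\begin{equation}\label{weight}
w_L(p)=\frac1{2L}\,|\langle\psi_1|\tilde S^+|\Omega\rangle|^2,\qquad
\tilde S^+=\sum_j(-1)^jS_j^+ .
\end{equation}

\begin{lemma}\label{conv}
The functions $\bar E_i(p,g;L)$ converge uniformly, with error $O(e^{-cL})$, to continuous functions $\bar E_i(p,g)$. In tubes the same holds within each sector of rung momentum. The sequences $\Lambda_L$ and $\Delta_L$ have the same limit. For one chain, $w_L(p)$ converges at the same rate on any set of $p$ where $\bar E_2-\bar E_1$ has a positive lower bound.
\end{lemma}

\begin{proof}
Take $r=\lfloor L/200\rfloor$, and let $\psi\in\mathcal V$ lie in the chosen sector. Project the formula of Lemma \ref{loc} on that sector. Since $\Omega$ is invariant, this averages the operators over the symmetry group. We get
\[
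\psi\approx L^{-1/2}\sum_x(-1)^xA_x\Omega,\qquad A_x=T^xAT^{-x}.
\]
Here $A$ is linear in $\psi$, acts on a fixed arc of at most $L/20$ sites, and has $\|A\|\le C\|\psi\|$. It has charge one and the rung momentum of the sector.

On the ring of length $L'=L\pm2$ define $\psi'=L'^{-1/2}\sum_x(-1)^xA_x\Omega$. Its squared norm and its energy form are the ground-state sums
\[
\sum_x(-1)^x\langle A^\dagger A_x\rangle,\qquad
\sum_x(-1)^x\langle A^\dagger[H,A_x]\rangle .
\]
By Lemma \ref{glue}, the terms with $|x|\le L/8$ agree on the two rings up to $\approx$. The other terms factorize and are $\approx0$, because $\langle A^\dagger\rangle=0$. Since $\|H\|\le CL$, the linear map $\psi\mapsto\psi'$ preserves both quadratic forms up to $O(e^{-cL})\|\psi\|^2$.

The min--max principle now gives $E_i(L')\le E_i(L)+Ce^{-cL}$ whenever $E_i(L)\le\Lambda_L+\gamma/2$. Taking $i=1$ at the minimizing $p$, and then exchanging $L$ and $L'$, yields $|\Lambda_L-\Lambda_{L'}|\le Ce^{-cL}$. The same bound follows for every $\bar E_i$, and we sum it over the lengths. The number $\Delta_L$ is the minimum of $E_1$ on the grid $2\pi\mathbb Z/L$, so uniform convergence gives $\Delta_L-\Lambda_L\to0$.

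The overlap of $\psi$ with $L^{-1/2}\tilde S^+\Omega$ is a sum of the same kind, so it is also preserved. If $E_1$ is separated from $E_2$ by a fixed amount, the image of $\psi_1$ is within $O(e^{-cL})$ of a normalized lowest eigenvector on the new ring. This gives the last claim.
\end{proof}

\section{Cases without external fields}

We can now state the main result. Uniqueness of the ground state and the gap above it were shown in Lemma \ref{gap}.

\begin{theorem}
Let $s=1$, or let $s$ be any positive integer whose single chain satisfies {\rm(P)}. Fix $N\ge2$, and let $\Delta=\lim_L\Delta_L(0)$. There are $\delta,p_0,g_0,L_0>0$ such that the following holds for all even $L\ge L_0$, all $0<|g|\le g_0$, and all allowed momenta $k$ with $|k-\pi|\le p_0$.
\begin{itemize}
\item[(a)] The single chain has exactly one magnetic multiplet of momentum $k$ below $\Delta+2\delta$. It is a triplet and lies below $\Delta+\delta$. Its energy $\epsilon_L(k)$ and weight $W_L(k)=w_L(k-\pi)$ differ by $O(e^{-cL})$ from a $C^2$ function $\epsilon(k)$ and a continuous function $W(k)$, with
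\[
\epsilon(\pi)=\Delta,\qquad \epsilon''(\pi)>0,\qquad W(k)>0 .
\]
\item[(b)] The ladder or tube has exactly $N$ magnetic multiplets of momentum $k$ below $\Delta+2\delta$. They are triplets and lie below $\Delta+\delta$. Their energies are
\begin{equation}\label{bands}
\epsilon_L(k)+2g\,W_L(k)\cos k_l+O(g^2\ln^2|g|),\qquad l=1,\dots,N,
\end{equation}
with an error uniform in $L$ and $k$. In tubes $k_l$ is the rung momentum, and the triplets with $\pm k_l$ are exactly degenerate.
\item[(c)] The lowest magnetic level of the whole spectrum has momentum $\pi$. Its degeneracy is exactly six for tubes with odd $N$ and $g>0$, and exactly three for all other tubes and all ladders.
\end{itemize}
\end{theorem}

We begin with one untwisted chain. Use the $S^z$ product basis with Marshall signs, and put $K=C_0L-H$. For large $C_0$, the matrix $K$ is positive definite and has nonnegative entries. Its diagonal entries and its nonzero hopping entries are at least one. The nonzero entries of $\tilde S^+$ are also at least one. By the Perron--Frobenius theorem, $\Omega$ and the lowest state $\psi_1$ with $S^z=1$ are unique and positive, and $T\psi_1=-\psi_1$ \cite{LM}. Let $\xi_L>0$ be the distance between the two lowest energies with $S^z=1$, all momenta included.

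Positivity alone does not keep $w_L(0)$ away from zero, nor does it exclude a degeneracy in the limit. By Lemma \ref{conv}, however, any lower bound that decays more slowly than exponentially is enough.

\begin{lemma}\label{pos}
Both $w_L(0)$ and $\xi_L$ are at least $\exp(-C\sqrt L\ln L)$.
\end{lemma}

\begin{proof}
A configuration on an arc of $\ell$ sites can be brought to the one with its magnetization packed to the left by at most $2s\ell^2$ nearest-neighbor hops. Two configurations of equal magnetization on the arc are thus joined by at most $q=4s\ell^2$ hops. For operators $B$ of charge zero and $A$ of charge one on the arc, this gives the entrywise bounds
\begin{equation}\label{entry}
|B_{\sigma\sigma'}|\le\|B\|\,(K^q)_{\sigma\sigma'},\qquad
|A_{\sigma\sigma'}|\le\|A\|\,(K^q\tilde S^+)_{\sigma\sigma'} .
\end{equation}
Use Lemma \ref{loc} with $r=\lceil L^{1/4}\rceil$. All arcs below have length $O(r)$, so $q=O(\sqrt L)$. For real $\psi$ with $S^z=1$ we may take the $A_i[\psi]$ real and of charge one.

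Put $\alpha(A)=\langle\psi_1|A|\Omega\rangle$. One of the $A_i[\psi_1]$, which we call $A^0$, has $|\alpha(A^0)|\ge1/L$. Let $\kappa\le CL$ be the eigenvalue of $K$ on $\psi_1$. By (\ref{entry}),
\[
1/L\le2\kappa^q\,\langle\psi_1|\tilde S^+|\Omega\rangle .
\]
This proves the bound on $w_L(0)$.

For the second bound we may assume $\xi_L\le1/L$. Let $\psi_2=f\psi_1$ be a real normalized eigenvector of the second level, and put $\alpha'(A)=\langle\psi_2|A|\Omega\rangle$. For any function $f$ of the configuration,
\begin{equation}\label{dir}
\langle f\psi_1|\kappa^q-K^q|f\psi_1\rangle
=\frac12\sum_{\sigma,\sigma'}(K^q)_{\sigma\sigma'}\psi_1(\sigma)\psi_1(\sigma')\,|f(\sigma)-f(\sigma')|^2 .
\end{equation}
For our $f$ the left side is at most $q\kappa^{q-1}\xi_L$. By (\ref{entry}) and the Schwarz inequality, every $B$ of charge zero on an arc of length $O(r)$ satisfies
\begin{equation}\label{anti}
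|\langle\psi_2|B|\psi_1\rangle-\langle\psi_1|B|\psi_2\rangle|\le\|B\|\,(CL)^q\sqrt{\xi_L}.
\end{equation}

We construct $B$ with a Gaussian energy filter, as in Refs.~\cite{Hast,Haeg}:
\[
\widehat A=\int\frac{d\tau}{\sqrt{2\pi r}}\;e^{-\tau^2/2r-i\Delta_L\tau}\,e^{iH\tau}Ae^{-iH\tau}.
\]
It multiplies a matrix element with energy transfer $\omega$ by $e^{-r(\omega-\Delta_L)^2/2}$. For real $A$ of charge one, the gap $\gamma$ therefore gives
\[
\widehat A^\dagger\psi_1\approx\alpha(A)\,\Omega,\qquad
\widehat A^\dagger\psi_2\approx e^{-r\xi_L^2/2}\alpha'(A)\,\Omega .
\]
By the Lieb--Robinson bound \cite{LR}, $\widehat A$ is $\approx$ an operator of charge one supported within distance $Cr$ of the support of $A$. Let $A$ and $A'$ be real operators of charge one and norm at most two, on a common arc of $11r$ sites. Inserting the local approximation of $\widehat{A'}\widehat A^\dagger$ into (\ref{anti}) gives
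\begin{equation}\label{det}
|\alpha'(A')\alpha(A)-\alpha(A')\alpha'(A)|\le\zeta:=C(CL)^q\sqrt{\xi_L}+Ce^{-cr}.
\end{equation}

Every translate $A^0_x$ has $|\alpha(A^0_x)|\ge1/L$. Put $\rho_x=\alpha'(A_x^0)/\alpha(A_x^0)$, so that $|\rho_x|\le2L$. By (\ref{det}), $|\rho_{x+1}-\rho_x|\le L^2\zeta$, and hence $|\rho_x-\rho_0|\le L^3\zeta$. Apply (\ref{det}) once more, with $A'=A_i[\psi_2]$ and with $A$ a translate of $A^0$ on the same arc. This gives $|\alpha'(A')-\rho_0\alpha(A')|\le CL^3\zeta$. Summing over $i$,
\[
1=\langle\psi_2-\rho_0\psi_1|\psi_2\rangle\le CL^4\zeta+O(e^{-cr}).
\]
Thus $\xi_L\ge L^{-C}(CL)^{-2q}$, as required.
\end{proof}

\begin{proof}[Proof of the theorem]
\emph{(a)} For one chain put $e(p)=\bar E_1(p)-\Delta\ge0$, so that $e(0)=0$. If $\bar E_2(0)=\Delta$, Lemma \ref{conv} would give $\xi_L=O(e^{-cL})$, contrary to Lemma \ref{pos}. We can therefore fix $\delta>0$ with $\bar E_2(0)>\Delta+2\delta$. By uniform convergence, $E_1<\Delta+\delta$ and $E_2>\Delta+2\delta$ for $|p|\le p_0$, if $p_0$ is small and $L$ is large.

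On this interval $w_L$ converges exponentially to a continuous function. Its limit at $p=0$ is positive, again by Lemma \ref{pos}. We shrink $p_0$ so that $W>0$ throughout. The level has spin one, because it is simple and overlaps a Fourier component of $S_j^+\Omega$.

For the curvature, first let $p/2\pi$ be rational but not an integer. On commensurate rings $E_1(p;L)\ge\Delta_L+\xi_L$, so Lemmas \ref{conv} and \ref{pos} give $e(p)>0$. Next, let $f\psi_1$ have momentum $\pi+p$, and let $m$ be a positive integer. The vector $(f^m/|f|^{m-1})\psi_1$, set to zero where $f=0$, has the same norm and momentum $\pi+mp$. The map $z\mapsto z^m/|z|^{m-1}$ has Lipschitz constant $m$. Hence (\ref{dir}) with $q=1$ gives, in the limit,
\[
e(mp)\le m^2e(p).
\]
This holds for rational $p/2\pi$, and by continuity for all $p$. A zero of $e$ at irrational $p/2\pi$ would now force $e\equiv0$. So $e$ vanishes only on $2\pi\mathbb Z$. Choosing $m$ with $m|p|\in[\pi/2,\pi]$ gives
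\begin{equation}\label{quad}
e(p)\ge cp^2\qquad(|p|\le\pi).
\end{equation}

Finally, $\|H(p+z)-H(p)\|\le CL|z|$ for complex $|z|\le1$. A simple eigenvalue isolated by a fixed distance is thus analytic in a disc of radius $c/L$, and Cauchy's estimate gives $|\partial_p^3E_1|\le CL^3$ for $|p|\le p_0$. Apply the interpolation inequality
\begin{equation}\label{LK}
\|\phi''\|_\infty\le C\big(\|\phi\|_\infty+\|\phi\|_\infty^{1/3}\|\phi'''\|_\infty^{2/3}\big)
\end{equation}
to $\phi=E_1(\cdot\,;L+2)-E_1(\cdot\,;L)$. It shows that the second derivatives converge uniformly. So $\epsilon$ is $C^2$, and $\epsilon''(\pi)>0$ by (\ref{quad}).

\emph{(b)} In the physical model at $g=0$, a magnetic state with two or more excited legs has energy at least $\Delta_L+\gamma$. The functions $\bar E_i(p,0)$ are therefore those of one chain, each repeated $N$ times. This holds for rational $p/2\pi$, and by continuity for all $p$. By Lemma \ref{conv} we can choose $p_0,g_0,L_0$ such that
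\begin{equation}\label{iso}
E_N<\Delta+\delta,\quad E_{N+1}>\Delta+2\delta
\qquad(|p|\le p_0,\ |g|\le g_0,\ L\ge L_0).
\end{equation}

At $g=0$ the $N$ low states are $\chi_1,\dots,\chi_N$, where $\chi_n$ has $\psi_1$ on leg $n$ and $\Omega$ on the other legs. By (\ref{iso}) the projection on the $N$ low states is continuous in $g$. Hence they keep total spin one at the physical momenta. In tubes, exactly one of them lies in each sector of rung momentum.

Let $V=\sum_jv_j$. On each leg $\langle\Omega|\mathbf S_j|\Omega\rangle=0$, because $\Omega$ has $S^z=0$ and is translation invariant. So $V$ has zero expectation in the decoupled ground state and in every $\chi_n$. Its matrix element between $\chi_n$ and $\chi_{n'}$ vanishes unless the legs are adjacent, and then it equals
\[
\tfrac12\sum_j|\langle\psi_1|S_j^+|\Omega\rangle|^2=w_L(p).
\]
The first-order matrix is thus $w_L(p)$ times the adjacency matrix. Since $\|V\|\le CL$, finite-dimensional perturbation theory \cite{Kato} gives (\ref{bands}) with error $O(g^2L^2)$ when $|g|L$ is small. This holds for every real $|p|\le p_0$.

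Choose an even $L_g\ge L_0$ of order $\ln(1/|g|)$ at which the errors in Lemma \ref{conv} are at most $g^2$. For $L_0\le L\le L_g$ we have just proved (\ref{bands}). For $L>L_g$, the energies and the weight differ by $O(g^2)$ from their values on the ring $L_g$ with the same twist $p$. So (\ref{bands}) holds for all $L\ge L_0$. Reflection of the legs exchanges $k_l$ and $-k_l$, which gives the exact degeneracy.

\emph{(c)} Ladders admit Marshall signs for either sign of $g$. Their lowest state with $S^z=1$ is therefore unique and has $T=-1$. By (b) it belongs to a triplet.

For tubes, let $E^{(l)}(p,g;L)$ be the low level with rung momentum $k_l$. It is even in $p$, and by (\ref{iso}) it is simple and isolated in its sector. The argument using (\ref{LK}) shows that $\partial_p^2E^{(l)}$ converges uniformly in $(p,g)$. The limit is continuous and equals $\epsilon''(\pi)>0$ at $(0,0)$. After shrinking $p_0,g_0$ and increasing $L_0$, every $E^{(l)}$ is strictly convex on $|p|\le p_0$. Its only minimum there is at $p=0$.

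Keep this $p_0$ fixed. By (\ref{quad}) and Lemma \ref{conv}, we may shrink $g_0$ and increase $L_0$ so that $E_1(p,g;L)>E_1(0,g;L)$ for $p_0\le|p|\le\pi$. The lowest magnetic level thus occurs only at momentum $\pi$.

At that momentum, (\ref{bands}) and $W(\pi)>0$ separate levels with different $\cos k_l$ by at least $c|g|$, for small $g_0$. If $g<0$, the minimum is at rung momentum $0$. If $g>0$ and $N$ is even, it is at rung momentum $\pi$. Each case gives one triplet. If $g>0$ and $N$ is odd, it is at the two rung momenta $\pm\pi(N-1)/N$, which give two degenerate triplets.
\end{proof}

The theorem determines the spin gap of the infinite system:
\begin{equation}\label{slope}
\lim_{L\to\infty}\Delta_L(g)=\Delta-2W(\pi)\,c_N\,|g|+O(g^2\ln^2|g|).
\end{equation}
Here $c_N=\cos(\pi/N)$ for frustrated tubes, $c_N=1$ for the other tubes, and $c_N=\cos[\pi/(N+1)]$ for ladders. For example, the initial slope of the three-leg AF tube is exactly half that of the four-leg tube.

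Let us compare this with the SPA. Expanding the dispersion of Ref.~\cite{Sato04} to first order gives (\ref{slope}) with $W(\pi)$ replaced by $2s^2/\Delta$. The exact $W(\pi)$ is the weight of the magnon in the dynamical structure factor $S^{zz}(\pi,\omega)$. The first moment of that function is $\frac43|e_0|$, where $e_0$ is the ground-state energy per bond \cite{HB}. Anderson's bound \cite{And} gives $|e_0|\le s(s+\frac12)$. Therefore
\[
0<W(\pi)\le\frac{4|e_0|}{3\Delta}\le\frac{2s(2s+1)}{3\Delta}\le\frac{2s^2}{\Delta}.
\]
The SPA coefficient is thus an upper bound. For $s=1$, the published numerical value $e_0\simeq-1.4015$ \cite{WH} would give $W(\pi)\le1.87/\Delta$, compared with the SPA value $2/\Delta$.

\section{External-field effects}

The Zeeman term commutes with the rest of $H$ and lowers the states with $S^z=1$ by $h$. The lowest of them therefore crosses the singlet ground state at $h=\Delta_L(g)$, whose limit is given by (\ref{slope}). In a frustrated tube exactly two such states cross together. They have rung momenta $\pm\pi(N-1)/N$, and their bands have the same finite, positive effective mass. In every other system exactly one state crosses.

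This establishes the one-magnon premise of the two-component Tomonaga--Luttinger liquid proposed in Refs.~\cite{Sato04,Sato05}. It does not establish the liquid itself, which depends on the interactions between magnons. Near saturation, such interactions have been argued to produce a one-component liquid with chiral order in part of the phase diagram \cite{SS}. Nor have we excluded that a state with $S^z\ge2$ crosses first.

\section{Summary}

We proved that the spin-1 Heisenberg chain has an isolated magnon band with a quadratic minimum and nonzero spectral weight. For every fixed number of legs, we obtained the splitting of this band by weak rung coupling, uniformly in the length. The lowest magnetic level is exactly six-fold degenerate in frustrated tubes and three-fold degenerate in all other ladders and tubes.

The coupling range $g_0$ depends on $N$ and has not been made explicit. Singlet excitations are shown to be gapped, but we have not located them relative to the magnons. For $s\ge2$ the theorem is conditional on (P), which is a finite-size statement about a single chain.

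\end{document}
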